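\documentclass[aps,prd,preprint,a4paper]{revtex4}
\usepackage{amsmath}

\begin{document}
\title{Neutrino Large Mixing in Universal Yukawa Coupling Model with Dirac and Majorana Violations of Equal Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nearly democratic Dirac and Majorana mass matrices are known to give large neutrino mixing through the seesaw mechanism if the Majorana violation is much smaller than the Dirac violation. We determine when this requirement can be removed, allowing arbitrary complex violations. The heavy mass ratio $M_2/M_3$ can be of first order in the violation if and only if the three numbers $|U_{\tau i}|^2/m_i$ form a triangle. If they do not, we derive an upper bound on $M_2/M_3$, quadratic in the Dirac hierarchy, with the best possible coefficient. If they do, we construct mass matrices which reproduce all oscillation parameters exactly, and we show that every first order solution obeys one sum rule among the Dirac, heavy and light masses. The Dirac and Majorana neutrinos can even both have the mass ratios of the up-type quarks. At tree level and for the present best fit, this gives $m_1\approx15$~meV and $m_{\beta\beta}\approx4$ or $8$~meV.
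\end{abstract}
\maketitle

%%%%%%%%%%%%% section 1 %%%%%%%%%%%%%%%
\section{Introduction}
The global analysis of neutrino oscillations, which now includes JUNO, prefers the normal mass ordering. Its best fit values (ATM-IC23 variant of Ref.~\cite{NUFIT}) are
\begin{eqnarray}
&&\sin^2\theta_{12}=0.3039,\quad \sin^2\theta_{23}=0.480,\quad \sin^2\theta_{13}=0.0224,\quad \delta_{\rm CP}=207^\circ,\nonumber\\
&&\Delta m^2_{21}=7.451\times10^{-5}~{\rm eV}^2,\quad \Delta m^2_{31}=2.514\times10^{-3}~{\rm eV}^2.
\label{data}
\end{eqnarray}
The lightest mass and the Majorana phases are still unknown.

The two large angles are a challenge for any scheme which treats quarks and leptons alike. In the universal Yukawa coupling scheme, every fundamental mass matrix is close to the democratic matrix \cite{HHW}. The large angles must then be generated by the seesaw mechanism \cite{SEESAW} itself, which is possible in principle \cite{SMIRNOV,AFM}. Akhmedov {\it et al.} \cite{ABJS} realized this with diagonal violations of democracy. Teshima, Asai and Abe \cite{TAA} concluded that the Majorana violation has to be much smaller than the Dirac violation, and searched numerically for allowed real parameters. Branco and Silva-Marcos \cite{BSM} and Derm\'{\i}\v{s}ek \cite{DERMISEK} estimated that it should generically be as small as the square of the Dirac violation. In Ref.~\cite{DERMISEK} the resulting hierarchy of heavy masses, $M_{1,2}<10^{-4}M_3$, is identified as the characteristic of the scheme. The Majorana neutrinos are then quite unlike the other fermions.

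There are two indications of an exception. First, the generic estimate fails if the part of the Majorana determinant quadratic in the violation is suppressed. This case was examined numerically in Ref.~\cite{TA}, and Ref.~\cite{BSM} noted that it can weaken the hierarchy. Second, Akhmedov, Frigerio and Smirnov \cite{AFS} obtained the heavy masses to leading order for strongly hierarchical Dirac masses. Their formulas break down when the $e\mu$ subdeterminant of the light mass matrix vanishes, where they find a level crossing with maximal heavy mixing. The vanishing of this minor, and the triangular relation among light masses that it implies, have been studied in Refs.~\cite{LC,ABFO}.

In this paper we settle when the exception occurs for nearly democratic matrices and what it predicts. We assume no pattern for the violations. The triangle turns out to be the exact dividing line. The results which, to our knowledge, are new are the optimal bound (\ref{bound}) on one side of this line, and the sum rule (\ref{sumrule}) and the exact solution (\ref{texture}) on the other. They lead to the relation (\ref{quark}) between the light neutrino masses and the up-type quark masses.

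%%%%%%%%%%%%% section 2 %%%%%%%%%%%%%%%
\section{Universal Yukawa Coupling with General Violation}
Let $e=(1,1,1)^T$, $u=e/\sqrt3$ and $\Sigma=ee^T$. We take the charged lepton, Dirac and Majorana mass matrices as
\begin{equation}
M_l=\Gamma_l(\Sigma+P_l),\quad M_D=\Gamma_D(\Sigma+P_D),\quad M_M=\Gamma_M(\Sigma+P_M).
\end{equation}
The violations are arbitrary small complex matrices, except that $P_M$ is symmetric and $M_D$, $M_M$ are invertible. Their size in the neutrino sector is measured by
\begin{equation}
\varepsilon=\tfrac13\max(\|P_D\|,\|P_M\|)\ll1,
\end{equation}
where $\|\cdot\|$ is the largest singular value. The light neutrino mass matrix is
\begin{equation}
M_{\rm eff}=M_DM_M^{-1}M_D^T=V\,{\rm diag}(m_1,m_2,m_3)\,V^T,
\end{equation}
with $V$ unitary. We denote the singular values of $M_D$ by $d_1\le d_2\le d_3$ and those of $M_M$ by $M_1\le M_2\le M_3$. The overall scales play no role, so we put $3\Gamma_D=3\Gamma_M=1$ unless they are displayed. Then $d_2$, $M_2$, $|d_3-1|$ and $|M_3-1|$ are at most $\varepsilon$.

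We go to the mass basis of the heavy neutrinos, $M_M=W{\rm diag}(M_1,M_2,M_3)W^T$ with $W=(w_1,w_2,w_3)$ unitary, and write
\begin{equation}
M_DW^*=(G,\ cn).
\end{equation}
Here $G$ is a $3\times2$ matrix, $c>0$, and the unit vector $n$ is the left-handed state coupled to the heaviest neutrino. From $M_Mw_3^*=M_3w_3$, the part of $w_3$ orthogonal to $u$ has length at most $\varepsilon/(1-\varepsilon)$. The same is then true of the part of $u$ orthogonal to $w_3$. Hence, up to a phase of $n$,
\begin{equation}
\|G\|\le\varepsilon+\frac{\varepsilon}{1-\varepsilon},\quad c=1+O(\varepsilon),\quad n=u+O(\varepsilon).
\label{sizes}
\end{equation}
In a left-handed basis whose third vector is $n$, the matrices have the block forms
\begin{equation}
M_D=\begin{pmatrix}B&0\\h^T&c\end{pmatrix},\quad
M_M=\begin{pmatrix}R&0\\0&M_3\end{pmatrix},\quad
N\equiv M_{\rm eff}^{-1}=\begin{pmatrix}N_\perp&k\\k^T&N_{33}\end{pmatrix},
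\label{blocks}
\end{equation}
where $R={\rm diag}(M_1,M_2)$ and $B,h=O(\varepsilon)$. This $M_D$ is ${\rm diag}(B,c)$ times a matrix $1+O(\varepsilon)$. Therefore the singular values $b_1\le b_2$ of $B$ and the number $c$ are equal to $d_1$, $d_2$ and $d_3$, up to factors $1+O(\varepsilon)$.

The blocks of the relation $M_M=M_D^TNM_D$ give the exact equations
\begin{subequations}
\begin{eqnarray}
&&M_3=c^2N_{33},\label{Ea}\\
&&B^Tk=-N_{33}h,\label{Eb}\\
&&R=B^TN_\perp B-N_{33}hh^T=B^Tm_\perp^{-1}B,\label{Ec}
\end{eqnarray}
\end{subequations}
where $m_\perp=BR^{-1}B^T$ is the upper $2\times2$ block of $M_{\rm eff}$.

The mixing enters through $z=V^\dagger n$ and $t_i=|z_i|^2$. In terms of these,
\begin{equation}
N_{33}=\sum_i\frac{z_i^2}{m_i},\qquad |k|^2+|N_{33}|^2=\sum_i\frac{t_i}{m_i^2}\equiv A.
\label{NA}
\end{equation}
The left-handed $\tau$ is also close to $u$, so that
\begin{equation}
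t_i=|U_{\tau i}|^2+O(\varepsilon)+O(\|P_l\|),
\label{ti}
\end{equation}
where $U=U_{\rm MNS}$. The last term is absent if the $\tau$ lies exactly along $u$. As the data require, we take the $m_i$ distinct and all $t_i$ positive. The phases of the $z_i$ can be changed at will by rephasing the columns of $V$. This affects only the Majorana phases.

%%%%%%%%%%%%% section 3 %%%%%%%%%%%%%%%
\section{Conditions on the Dirac and Majorana Violations}
The solutions are distinguished by the parameter
\begin{equation}
\eta=\varepsilon^2\,\frac{M_3}{M_2}.
\end{equation}
Since $M_2\le\varepsilon$, we always have $\varepsilon=O(\eta)$. For the quadratic hierarchy of Refs.~\cite{ABJS,DERMISEK}, $\eta$ is of order one or larger. If $M_2/M_3$ is of first order in the violation, as it is for the charged fermions, then $\eta\sim\varepsilon$. We ask for which light masses and mixings $\eta$ can tend to zero.

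\subsection{Optimal Bound on the Majorana Hierarchy}
We begin with the lightest heavy neutrino. We have
\begin{equation}
\frac{M_3}{c^2}M_{\rm eff}=nn^T+Y,\qquad Y=\frac{M_3}{c^2}GR^{-1}G^T,\qquad \|Y\|\le\frac{\|G\|^2}{c^2}\frac{M_3}{M_1}.
\end{equation}
Let $v$ be the column of $V$ with the largest mass, and let $\cos\theta=|v^\dagger n|$. Then $(nn^T+Y)v^*=\xi v$ with $\xi\ge1-\|Y\|$. The part of this equation orthogonal to $n$ gives $\xi\sin\theta\le\|Y\|$. Thus $\|Y\|\ge\sin\theta/(1+\sin\theta)$, and
\begin{equation}
\frac{M_1}{M_3}\le\left(1+\frac1{\sin\theta}\right)\frac{\|G\|^2}{c^2}.
\label{M1}
\end{equation}
Large mixing therefore always requires $M_1/M_3=O(\varepsilon^2)$. This is a quantitative form of the argument of Refs.~\cite{BSM,TAA} against generic violations of equal order. It does not separate the Majorana neutrinos from the quarks, because $m_u/m_t\sim(m_c/m_t)^2$. The decisive ratio is $M_2/M_3$.

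We define
\begin{equation}
\gamma=\max_a\Big(\frac{t_a}{m_a}-\sum_{j\ne a}\frac{t_j}{m_j}\Big).
\end{equation}
The three lengths $t_i/m_i$ form a triangle, possibly a flat one, exactly when $\gamma\le0$. In the rest of this subsection we suppose $\gamma>0$, and $a$ is the index giving the maximum. On the interval $0\le\sigma<\min_{j\ne a}m_j$, the function
\begin{equation}
f(\sigma)=\frac{t_a}{m_a+\sigma}-\sum_{j\ne a}\frac{t_j}{m_j-\sigma}
\end{equation}
decreases strictly from $\gamma$ to $-\infty$. We call its unique zero $\mu$.

We show that the smaller singular value $\sigma$ of $m_\perp$ is at least $\mu$ for all Majorana phases. Because $m_\perp$ is symmetric, there is a unit vector $x$ with $m_\perp x=\sigma x^*$. In the mass basis of the light neutrinos this reads
\begin{equation}
\sum_iz_ix_i=0,\qquad m_ix_i-\sigma x_i^*=\lambda z_i\quad(i=1,2,3),
\label{takagi}
\end{equation}
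with some complex $\lambda$. Assume $\sigma<\mu$. If $\lambda=0$, the second equation gives $x_j=0$ for $j\ne a$, and the first then gives $x_a=0$. So $\lambda\ne0$. Taking absolute values in the second equation, we find
\begin{equation}
|z_ax_a|\ge\frac{|\lambda|t_a}{m_a+\sigma},\qquad |z_jx_j|\le\frac{|\lambda|t_j}{m_j-\sigma}\quad(j\ne a).
\end{equation}
The first equation requires $|z_ax_a|\le\sum_{j\ne a}|z_jx_j|$. Hence $f(\sigma)\le0$, which contradicts $\sigma<\mu$.

Now Eq.~(\ref{Ec}) gives $M_2\le b_2^2/\mu$, while Eqs.~(\ref{Ea}) and (\ref{NA}) give $M_3\ge c^2\gamma$. We obtain
\begin{equation}
\frac{M_2}{M_3}\le\frac1{\gamma\mu}\,\frac{b_2^2}{c^2}
=\frac1{\gamma\mu}\left(\frac{d_2}{d_3}\right)^2[1+O(\varepsilon)]\qquad(\gamma>0).
\label{bound}
\end{equation}
The inequality is exact, and it needs no hierarchy between $d_1$ and $d_2$.

The coefficient cannot be lowered. Choose $z_a$ real and the other two $z_j$ imaginary, so that $N_{33}=\gamma$. Then $x_a=iz_a/(m_a+\mu)$ and $x_j=iz_j/(m_j-\mu)$ solve Eq.~(\ref{takagi}) with $\sigma=\mu$ and $\lambda=i$. Take $u$ as the third basis vector on both sides, and put $c=1$, $B=b\,{\rm diag}(1,1)$ and $h=-bk/\gamma$ with $b$ small. The Majorana matrix is then proportional to
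\begin{equation}
\gamma^{-1}M_D^TNM_D={\rm diag}\big(b^2m_\perp^{-1}/\gamma,\ 1\big).
\end{equation}
Both matrices are democratic up to $O(b)$, and $M_2/M_3=b^2/(\gamma\mu)$.

Since $d_2\le\varepsilon$, Eq.~(\ref{bound}) implies $\eta\ge\gamma\mu[1-O(\varepsilon)]$. Thus $\eta$ cannot tend to zero when the triangle fails. Also, $\gamma\mu$ diverges when the lightest mass goes to zero at fixed $t_i$ and fixed mass splittings. A small $\eta$ therefore keeps the ratio $m_{\max}/m_{\min}$ of the light masses bounded.

\subsection{Sum Rule for First Order Violation}
Next we consider any solution with small $\eta$. The constants in the following estimates depend only on an upper bound for $m_{\max}/m_{\min}$. We write $\nu=\|N\|=1/m_{\min}$. We rotate the first two basis vectors on each side so that $B={\rm diag}(b_1,b_2)$. The matrix $R$ is no longer diagonal, but it keeps its singular values, and Eqs.~(\ref{Ea})--(\ref{Ec}) still hold.

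By Eq.~(\ref{Ea}), $N_{33}=1+O(\varepsilon)$. Since $h=O(\varepsilon)$, Eq.~(\ref{Ec}) gives
\begin{equation}
\|BN_\perp B\|=M_2+O(\varepsilon^2)=M_2[1+O(\eta)].
\label{BNB}
\end{equation}
The left side is at most $b_2^2\nu$, so $1/\nu=O(\eta b_2^2/\varepsilon^2)$. With $b_2=O(\varepsilon)$, it follows that
\begin{equation}
\frac1\nu=O(\eta),\qquad \frac{\varepsilon}{b_2\nu}=O(\eta).
\label{small}
\end{equation}
Equation (\ref{Eb}) gives $k_2=O(\varepsilon/b_2)$. Hence both $N_{33}/\nu$ and $k_2/\nu$ are $O(\eta)$. The first of these estimates says that the Majorana phases close the triangle,
\begin{equation}
m_{\min}\sum_i\frac{z_i^2}{m_i}=O(\eta).
\label{closure}
\end{equation}
Together the two estimates give
\begin{equation}
\det N=-N_{22}k_1^2+O(\eta)\nu^3.
\label{detN}
\end{equation}
On the other hand, $|\det N|=1/(m_1m_2m_3)\ge(m_{\min}/m_{\max})^2\nu^3$. No element of $N$ exceeds $\nu$ in magnitude, so $|N_{22}|$ and $|k_1|$ are both bounded below by a constant times $\nu$.

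Equation (\ref{Eb}) now gives $b_1=O(\varepsilon/\nu)$, and so $b_1/b_2=O(\eta)$ by Eq.~(\ref{small}). The matrix $BN_\perp B$ is therefore dominated by its 22 element. Up to factors $1+O(\eta)$, Eqs.~(\ref{NA}), (\ref{detN}) and (\ref{BNB}) become
\begin{equation}
|k_1|^2=A,\qquad |N_{22}|=\frac1{m_1m_2m_3A},\qquad M_2=\frac{d_2^2}{m_1m_2m_3A}.
\label{M2}
\end{equation}
We divide the exact relation $M_1M_2M_3=(d_1d_2d_3)^2/(m_1m_2m_3)$ by $M_2^3$ and arrive at
\begin{equation}
\frac{M_1M_3}{M_2^2}=\left(\frac{d_1d_3}{d_2^2}\right)^2\Xi\,[1+O(\eta)],\qquad
\Xi\equiv(m_1m_2m_3)^2\Big(\sum_i\frac{t_i}{m_i^2}\Big)^3.
\label{sumrule}
\end{equation}
This sum rule holds for every pattern of violation. It contains neither the Majorana phases nor the scales $\Gamma_D$ and $\Gamma_M$.

\subsection{Exact Solution with Violations of Equal Order}
It remains to show that such solutions exist whenever $\gamma\le0$.

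\subsubsection{Two-Vector Violation Case}
We build both violations from the same two complex vectors $p$ and $q$,
\begin{equation}
P_D=\alpha\,qq^T+\beta\,pp^T,\qquad P_M=qq^T+pe^T+ep^T.
\label{texture}
\end{equation}
Here $\alpha$ and $\beta$ are fixed positive numbers, and $F=(p,q,e)$ is invertible. Then
\begin{equation}
\Sigma+P_D=F\begin{pmatrix}\beta&0&0\\0&\alpha&0\\0&0&1\end{pmatrix}F^T,\qquad
\Sigma+P_M=F\begin{pmatrix}0&0&1\\0&1&0\\1&0&1\end{pmatrix}F^T.
\label{factor}
\end{equation}
The inner factors $F$ cancel in the seesaw formula, and we find without approximation
\begin{equation}
M_{\rm eff}=\frac{\Gamma_D^2}{\Gamma_M}\left[\alpha^2qq^T+\beta(pe^T+ep^T)-\beta^2pp^T\right].
\label{exact}
\end{equation}
The democratic term $\Sigma$ is absent for all values of the parameters.

We now fit Eq.~(\ref{exact}) to the data. We choose $M_l$ with the $\tau$ along $u$, and in this construction we put $z=V^\dagger u$, so that $t_i=|U_{\tau i}|^2$. Let $\hat m_i=m_i/m_{\max}$. If $\gamma\le0$, the sum $\sum_iz_i^2/\hat m_i$ covers a disc centered at zero as the phases of the $z_i$ vary. For each small $s>0$ we choose the phases so that this sum equals $s/3$, and define
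\begin{equation}
L=s\,V{\rm diag}(\hat m_1,\hat m_2,\hat m_3)V^T,\qquad r=\frac{\sqrt3\,e-Lu}{(3-u^TLu)^{1/2}}=e+O(s).
\end{equation}
Then $e^TL^{-1}e=1$, so $X=L-ee^T$ is singular. The symmetric matrix
\begin{equation}
X+rr^T=X-\frac{Xuu^TX}{u^TXu}
\end{equation}
annihilates both $u$ and the null vector of $X$. These are independent because $u^TXu\ne0$. Hence the matrix has the form $q_0q_0^T$ with $e^Tq_0=0$. With $p_0=e-r$ we have
\begin{equation}
L=q_0q_0^T+p_0e^T+ep_0^T-p_0p_0^T.
\label{L}
\end{equation}
The vectors $p_0$, $q_0$, $e$ are independent because $L$ is invertible. Setting $q=q_0/\alpha$ and $p=p_0/\beta$, we get $M_{\rm eff}=(\Gamma_D^2/\Gamma_M)L$. With a suitable $\Gamma_M$, the three masses, the three angles and $\delta_{\rm CP}$ are reproduced exactly.

Let $p_\perp$ be the part of $p$ orthogonal to $e$ and $q$, so that $|\det F|^2=3|q|^2|p_\perp|^2$. We have $p=O(s)$, and Eq.~(\ref{L}) gives $|q|^2=O(s)$. Moreover,
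\begin{equation}
\alpha^2\beta^2|\det F|^2=|\det L|=s^3\hat m_1\hat m_2\hat m_3.
\end{equation}
Therefore $|q|^2$ is precisely of order $s$, and $|p_\perp|^2$ is precisely of order $s^2$.

For any $P=O(s)$, the largest singular value of $\Sigma+P$ is $3+O(s)$. Block elimination shows that the second is the norm of the block of $P$ orthogonal to $e$, up to $O(s^2)$. The third follows from the determinant. Applying this to Eq.~(\ref{factor}), we obtain, up to factors $1+O(s)$,
\begin{equation}
d_1:d_2:d_3=\beta|p_\perp|^2:\alpha|q|^2:3,\qquad
M_1:M_2:M_3=|p_\perp|^2:|q|^2:3.
\label{spectra}
\end{equation}
Thus $\|P_D\|$, $\|P_M\|$, $d_2/d_3$, $M_2/M_3$ and $\eta$ are all of order $s$. The three parameters $s$, $\alpha$, $\beta$ vary $d_1/d_3$, $d_2/d_3$ and $M_2/M_3$ independently. So no relation other than Eq.~(\ref{sumrule}) ties the four mass ratios together at leading order.

Together with Eq.~(\ref{bound}), this proves the following statement. {\it In the limit of small violations, given light masses and mixings can be obtained with $M_2/M_3$ of first order in the violation if and only if}
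\begin{equation}
2\max_i\frac{|U_{\tau i}|^2}{m_i}\le\sum_i\frac{|U_{\tau i}|^2}{m_i}.
\label{triangle}
\end{equation}

The choice $\alpha=\beta=1$ is of special interest. By Eq.~(\ref{spectra}), the Dirac and Majorana neutrinos then have the same mass ratios at leading order. By Eq.~(\ref{exact}), $M_{\rm eff}\propto P_M-pp^T$. Up to a relative correction $O(\varepsilon)$, the light neutrino mass matrix is the Majorana violation matrix itself.

\subsubsection{Non-diagonal and Diagonal Violation Cases}
In the non-diagonal pattern of Ref.~\cite{TAA}, $P_D$ is symmetric with zero diagonal, and $(P_M)_{33}=0$. With complex parameters, this pattern contains the above solution. Let $K$ be the diagonal matrix with $K_{ii}=(\Sigma+P_D)_{ii}^{-1/2}=1+O(s)$. Replace $M_D$ by $KM_DK$ and $M_M$ by $KM_MK$, and absorb the 33 element of the latter in $\Gamma_M$. The matrices then have the required form, and $M_{\rm eff}$ becomes $KM_{\rm eff}K$. All masses and mixings change only by relative amounts $O(s)$.

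The diagonal pattern of Ref.~\cite{ABJS} contains no such solution. There $(M_{\rm eff})_{11}=\Gamma_D^2/\Gamma_M$ in the democratic basis, which is $1/3$ in our units. A small $\eta$ would require $\|M_{\rm eff}\|=O(\eta)$ by Eq.~(\ref{small}).

\subsection{Numerical Values}
The numbers below follow from inserting Eq.~(\ref{data}) into the closed formulas, with $t_i=|U_{\tau i}|^2$. No scan or statistical fit is involved. The weights are
\begin{equation}
(t_1,t_2,t_3)=(0.2153,\ 0.2764,\ 0.5084).
\end{equation}

\subsubsection{Allowed Range of the Lightest Mass}
Condition (\ref{triangle}) becomes
\begin{equation}
5.9~{\rm meV}\le m_1\le0.19~{\rm eV}.
\label{window}
\end{equation}
Below this range the bound (\ref{bound}) applies. Its coefficient is $1/(\gamma\mu)\approx2.1$, $20$ and $400$ for $m_1=1$, $3$ and $5$~meV. Inside the range, the function in the sum rule takes the values
\begin{equation}
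\begin{array}{c|cccccc}
m_1~({\rm meV})\ &\ 5.9\ &\ 10\ &\ 12.7\ &\ 14.7\ &\ 16.8\ &\ 20\\ \hline
\Xi&6.9&2.77&2.00&1.66&1.43&1.20
\end{array}
\end{equation}

Each of these values of $\Xi$ determines $m_1$ uniquely. With $y_i=1/m_i^2$,
\begin{equation}
-A\frac{d\ln\Xi}{dm_1^2}=(y_1-y_2)(2t_1y_1-t_2y_2-t_3y_3)+(y_2-y_3)(t_1y_1+t_2y_2-2t_3y_3).
\end{equation}
This is positive for $\omega\equiv y_3/y_2\le0.3$, that is, up to $m_1\approx31$~meV. For larger $m_1$ we use $\Xi\le(y_1/y_2)^2(1-t_3+t_3\omega)^3/\omega$. The $\omega$-dependent factor is convex in $\ln\omega$ and is at most 1 at $\omega=0.3$ and $\omega=1$. Hence $\Xi<1.17$ there.

\subsubsection{Comparison with the Quark Sector}
Suppose that $\eta$ is small and that both the Dirac and the Majorana neutrinos have the mass ratios of the up-type quarks. The sum rule then becomes a relation among low energy masses and mixings,
\begin{equation}
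(m_1m_2m_3)^2\Big(\sum_i\frac{|U_{\tau i}|^2}{m_i^2}\Big)^3=\frac{m_c^2}{m_um_t}.
\label{quark}
\end{equation}
We use the rounded running masses $m_u\approx0.56$~MeV, $m_c\approx0.28$~GeV and $m_t\approx85$~GeV near $10^{12}$~GeV \cite{HZ}, for which $m_um_t/m_c^2\approx0.6$. The solution is
\begin{equation}
(m_1,m_2,m_3)\approx(14.7,\ 17.0,\ 52.3)~{\rm meV},\qquad \sum_im_i\approx0.084~{\rm eV}.
\label{masses}
\end{equation}
It lies in the range (\ref{window}), so it is realized by Eq.~(\ref{texture}) with $\alpha=\beta=1$. In this solution $M_2/M_3\approx3\times10^{-3}$ and $\eta\approx0.01$. If the Dirac masses are equal to the quark masses, Eq.~(\ref{M2}) gives $M_2\approx3\times10^9$~GeV.

Varying $m_um_t/m_c^2$ from $0.5$ to $0.7$ moves $m_1$ from $12.7$ to $16.8$~meV. Taking $\sin^2\theta_{23}=0.56$ with the other inputs unchanged gives $m_1\approx20$~meV.

For the masses (\ref{masses}), the sides of the triangle are $t_i/m_i=(14.6,\ 16.2,\ 9.7)~{\rm eV}^{-1}$. Equation (\ref{closure}) fixes the phases of $U_{\tau1}^2$ and $U_{\tau2}^2$, relative to $U_{\tau3}^2$, to be $\pm99^\circ$ and $\mp117^\circ$. The two orientations of the triangle give
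\begin{equation}
m_{\beta\beta}=\Big|\sum_iU_{ei}^2m_i\Big|\approx4.4~{\rm meV}\quad{\rm or}\quad8.2~{\rm meV}.
\end{equation}

The agreement of Eq.~(\ref{quark}) with Eq.~(\ref{triangle}) is not automatic. With the other inputs fixed, $t_1=0.154-0.069\cos\delta_{\rm CP}$. At $\cos\delta_{\rm CP}=0$, Eq.~(\ref{quark}) gives $m_1\approx13$~meV and sides $(11.6,\ 21.4,\ 9.8)~{\rm eV}^{-1}$, so the triangle is almost flat. For larger $\cos\delta_{\rm CP}$ the second side becomes too long. These inputs thus require $\delta_{\rm CP}$ to lie between about $90^\circ$ and $270^\circ$, as the best fit does.

%%%%%%%%%%%%% section 4 %%%%%%%%%%%%%%%
\section{Discussions}
We have replaced the requirement of a much smaller Majorana violation by a necessary and sufficient condition. The results are as follows.
(1) Large mixing always makes $M_1/M_3$ of second order in the violation, as $m_u/m_t$ is.
(2) If the lengths $|U_{\tau i}|^2/m_i$ do not form a triangle, $M_2/M_3$ is also of second order, and $1/(\gamma\mu)$ is the best coefficient.
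(3) If they do, violations of equal order reproduce all oscillation parameters, even with identical Dirac and Majorana hierarchies.
(4) Every first order solution obeys the sum rule (\ref{sumrule}), and its Majorana phases are fixed up to a twofold choice.

These statements concern the tree level seesaw formula at one scale. The first order solution rests on a cancellation between the contributions of the lightest and the heaviest Majorana neutrinos. In Eq.~(\ref{texture}) this cancellation is an identity, because the same vectors appear in both violations, but we have not derived that form from a symmetry. Reference \cite{BSM} warned that such cancellations may be unstable under renormalization, and we have not computed the running or the threshold corrections. The direction of $q$ in the $e$-$\mu$ plane is fitted to the data and is not aligned with the muon. A tilt of the $\tau$ away from $u$ shifts the numerical values through Eq.~(\ref{ti}).

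The absolute neutrino mass will test the first order solution. The sum in Eq.~(\ref{masses}) exceeds the 95\% limit of $0.064$~eV obtained from DESI and CMB data in the $\Lambda$CDM model. It is below the limit of $0.163$~eV obtained with evolving dark energy \cite{DESI}. If $m_1$ is established to lie below the range (\ref{window}), then Eq.~(\ref{bound}) makes the quadratic Majorana hierarchy unavoidable for every pattern of small violation.

\end{document}
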